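# Symplectic sl(n) link homology in a product of projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manolescu used Lagrangian Floer cohomology in nilpotent slices to define a symplectic counterpart of Khovanov–Rozansky homology, and proved that it is a link invariant. We give a shorter proof, over the integers and with the absolute grading. We view the slice as a hypersurface complement in a product of projective spaces, with the Fubini–Study form, and replace the iterated vanishing cycle by the antidiagonal. The first Markov move then follows from the positivity of a Gram matrix, and the second from unfolding holomorphic strips.

## 1. Introduction

Khovanov and Rozansky [KR] categorified the quantum $\mathfrak{sl}(n)$ link polynomial. A symplectic counterpart of their theory was constructed by Seidel and Smith [SS] for $n=2$, and by Manolescu [M] for all $n$.

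Fix $n\ge2$; for $n=1$ every space below is a point. A *configuration* $\tau$ consists of $m$ thin points $\lambda_i$ and $m$ thick points $\mu_j$ in $\mathbb C$, all distinct. Consider the block companion matrices of the polynomials
$$A(x)=x^m-A_1x^{m-1}-\dots-A_m,\qquad A_k\in\mathfrak{gl}_n .$$
Those that are diagonalizable, with each $\lambda_i$ a simple eigenvalue and each $\mu_j$ an eigenvalue of multiplicity $n-1$, form an affine variety $\mathcal Y_\tau$. Its Kähler form comes from an exhausting strictly plurisubharmonic function of the coefficients, evaluated after translating $x$ so that $\operatorname{tr}A_1=0$.

The nested crossingless matching determines a Lagrangian $L\cong(\mathbb{CP}^{n-1})^m$ in $\mathcal Y_\tau$, by an iterated vanishing construction recalled in Section 4.2. A braid $b\in Br_m$ gives a loop $\beta$ moving the thin points, and rescaled parallel transport along $\beta$ takes $L$ to a second Lagrangian $L'$. Let $\operatorname{wr}(b)$ be the writhe. As in [M, §9], a counterclockwise half-twist has writhe $-1$.

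**Theorem 1.1** ([M, Theorem 1.3]). *Up to isomorphism, the graded abelian group*
$$HF^{*+(n-1)(m+\operatorname{wr}(b))}(L,L')$$
*is determined by the oriented link obtained by closing $b$.*

The proof in [M] goes through partial Grothendieck resolutions, vanishing cycles for degenerate metrics, a handleslide lemma, and a normal form with transport estimates for three colliding eigenvalues. The recent paper [AHM] also refers to that proof for invariance, and we know of no other for $n>2$.

Our argument keeps the symplectic manifold and the standard Lagrangian fixed, and moves only a divisor. The variety $\mathcal Y_\tau$ is the complement of the zero set of a Cauchy-type determinant in $(\mathbb{CP}^{n-1})^{2m}$. When the thick points are the mirror images of the thin ones, this determinant is positive on the antidiagonal $\Delta$. Mirror-symmetric configurations realize every braid, and this gives Markov I. For Markov II, the half-twisted Lagrangian is a permuted antidiagonal, up to a small correction. Reflection turns a strip for the stabilized braid into a strip for the original braid in which one factor has twice the usual width.

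Section 2 describes the divisor complement, and Section 3 contains the Floer theory. Section 4 shows that $L$ may be replaced by $\Delta$, and Section 5 treats the Markov moves. From [M] we take only the definition of the groups. Besides the foundations of Floer theory, we use one substantial result, Abouzaid's theorem on exact Lagrangians in cotangent bundles. It enters only in the comparison of definitions (see Remark 4.5). Sections 2, 3 and 5 construct the invariant and prove its invariance without it.

Several ingredients are borrowed.

- The description of $\mathcal Y_\tau$ by Hecke modifications is due to Kamnitzer [Ka], building on Ngô and Mirković–Vybornov. Boozer [B] makes it explicit for $n=2$.
- The Cauchy matrix and the Fuchsian equation of Section 2 belong to the theory of rational matrix functions [KV]. Lemma 2.3 is the classical positivity of the Pick matrix.
- Lemma 3.1 is a form of the rescaled transport of [SS]. Counting only strips of small area follows Chekanov [Ch].
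- Folding strips and changing their widths are techniques of Wehrheim and Woodward [WW]. Rezazadegan [R] applied their quilts to the case $n=2$.
- The cut-off in Section 4.1 is standard in Stein geometry [CE], and Section 5.2 uses a local form of the isotopy extension in [Au].

What appears to be new is the use of the Fubini–Study form and the antidiagonal to carry out both Markov moves.

## 2. The affine variety as a divisor complement

### 2.1. Rational matrix functions

Let $P$ and $P^*$ be the projective spaces of column vectors and row vectors in $\mathbb C^n$. Put $M=(P^*\times P)^m$, and represent its points by unit vectors $(w_i,v_i)$. Let $\omega$ be the sum of the Fubini–Study forms, scaled so that lines have area $1$. Then $c_1(M)=n[\omega]$. Define
$$C_{ij}=\frac{\mu_i-\lambda_i}{\mu_j-\lambda_i}\,w_iv_j,\qquad s_\tau=\det C,\qquad Y_\tau=\{s_\tau\ne0\}\subset M.\tag{1}$$
Since $s_\tau$ is a section of $\mathcal O(1,\dots,1)$, the function $\psi_\tau=-\frac1{2\pi}\log|s_\tau|$ exhausts $Y_\tau$, and $\eta=-d^c\psi_\tau$ is a primitive of $\omega$. Relabelling the points of $\tau$ permutes the factors of $M$.

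**Proposition 2.1.** *There is an isomorphism $\mathcal Y_\tau\cong Y_\tau$ depending holomorphically on $\tau$.*

**Proof.** The companion matrix has characteristic polynomial $\det A(x)$, and its $x$-eigenspace is isomorphic to $\ker A(x)$. Dividing $A$ by $\prod(x-\mu_j)$ therefore identifies $\mathcal Y_\tau$ with the set of functions
$$F(x)=1+\sum_j\frac{v_jp_j}{x-\mu_j}\quad\text{such that}\quad\det F(x)=\prod_i\frac{x-\lambda_i}{x-\mu_i},\tag{2}$$
where the $v_j$ are columns and the $p_j$ are rows. The residues have rank one, so every minor of $F$ has at most simple poles. Hence $F^{-1}$ is holomorphic at $\mu_j$, where it kills $v_j$. At $\lambda_i$ it has a simple pole with residue $k_iw_i$, where $k_i$ and $w_i$ span the right and left kernels of $F(\lambda_i)$. We send $F$ to $(w_i,v_i)_i\in M$.

Let $V$ be the space of functions $f(x)=\sum_j c_jv_j/(\mu_j-x)$. Up to scaling its rows, $C$ is the matrix of the map $V\to\mathbb C^m$, $f\mapsto(w_if(\lambda_i))_i$. If $f$ is in the kernel, then $F^{-1}f$ has no poles and vanishes at infinity, so $f=0$. Thus $C$ is invertible.

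Conversely, the conditions $w_iF(\lambda_i)=0$ read $\sum_jC_{ij}p_j=(\mu_i-\lambda_i)w_i$, and at a point of $Y_\tau$ they have a unique solution. The determinant of the resulting $F$ equals $1$ at infinity, has at most simple poles at the $\mu_j$, and vanishes at the $\lambda_i$. So it is as in (2). ∎

**Lemma 2.2.** *As $\tau$ ranges over a compact set, the critical points of $\psi_\tau$ stay in a compact subset of the total space of the family $Y_\tau$.*

**Proof.** Let $u_i$ be the column vector $\partial\log s_\tau/\partial w_i$. By Cramer's rule $u_i=f(\lambda_i)$, where $f\in V$ is determined by $w_lf(\lambda_l)=\delta_{li}$. The function $F(x)k_i/(x-\lambda_i)$ has these properties, because $w_iF'(\lambda_i)k_i$ is the residue of $(\log\det F)'$ at $\lambda_i$. Hence $u_i=F'(\lambda_i)k_i$, and $F'F^{-1}$ has a simple pole at $\lambda_i$ with residue $u_iw_i$.

At a critical point $u_i=w_i^*$. The substitution $F\mapsto(F^{-1})^T$ exchanges thin and thick points and gives the analogous statement at $\mu_j$. So at a critical point
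$$F'=\Big(\sum_i\frac{w_i^*w_i}{x-\lambda_i}-\sum_j\frac{v_jv_j^*}{x-\mu_j}\Big)F,\qquad F(\infty)=1.$$
The residues have norm one, and they sum to zero because $F=1+O(1/x)$. The bracket is therefore uniformly $O(|x|^{-2})$. Gronwall's inequality along rays from infinity bounds $F$ on a large circle, and this bounds the coefficients of $A$. ∎

### 2.2. The antidiagonal

Let $\Delta_P=\{w=v^*\}\subset P^*\times P$, and let $\Delta=\Delta_P^m\subset M$. This is a Lagrangian submanifold. Taking $w_i=v_i^*$ as representatives, we regard $s_\tau|_\Delta$ as a function. Call $\tau$ *symmetric* if $\operatorname{Re}\lambda_i<0$ and $\mu_i=-\bar\lambda_i$ for all $i$.

**Lemma 2.3.** *If $\tau$ is symmetric, then $s_\tau>0$ on $\Delta$. In particular $\Delta\subset Y_\tau$.*

**Proof.** We have $\mu_i-\lambda_i>0$ and
$$\frac{v_i^*v_j}{\mu_j-\lambda_i}=\int_0^\infty(e^{-\mu_it}v_i)^*(e^{-\mu_jt}v_j)\,dt.$$
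This is the Gram matrix of $m$ linearly independent functions. ∎

On the product of the unit spheres, $\eta$ is $\pm\frac1{2\pi}d\arg s_\tau$ plus a multiple of the standard connection form. The latter vanishes along $w_i=v_i^*$. So $\eta|_\Delta=0$ for symmetric $\tau$.

When we add a pair of points to a configuration $\bar\tau$, we call it $(\lambda_0,\mu_0)$ and use bars for the objects attached to $\bar\tau$. Thus $M=\bar M\times(P^*\times P)$. Formula (1) remains smooth when $\lambda_0$ and $\mu_0$ collide away from the other points, and
$$s_\tau\to(w_0v_0)\,s_{\bar\tau}\qquad\text{as }\mu_0-\lambda_0\to0.\tag{3}$$
So every compact Lagrangian $K\subset Y_{\bar\tau}$ gives a Lagrangian $K\times\Delta_P\subset Y_\tau$ once $\lambda_0$ is close to $\mu_0$.

### 2.3. Gradings and orientations

Let $\Xi$ be the product of the Euler forms of the factors of $M$, a nowhere vanishing section of $K_M\otimes\mathcal O(n,\dots,n)$. The form $\Xi/\prod(w_iv_i)^n$ has constant phase on $\Delta$, by unitary invariance. We normalize it, factor by factor, to be real there. Set
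$$\Theta_\tau=c(\tau)\prod_i(\mu_i-\lambda_i)^{n-1}\,\frac{\Xi}{s_\tau^{\,n}},\qquad c(\tau)=\det\Big(\frac{\mu_i-\lambda_i}{\mu_j-\lambda_i}\Big).\tag{4}$$
By Cauchy's formula $c(\tau)\neq0$, so $\Theta_\tau$ is a holomorphic volume form on $Y_\tau$. It is invariant under relabelling, and it is real on $\Delta$ when $\tau$ is symmetric.

The grading in [M, §7.3] comes from a fibrewise volume form. As in [SS], that form must be taken to extend over a generic collision of two thin points; another choice would add a multiple of the writhe to every degree. The form (4) does extend. Indeed, in the chart $w_2=w_1+(\lambda_2-\lambda_1)w'$, the quantities $c$, $\Xi$ and $s_\tau$ vanish at $\lambda_1=\lambda_2$ to orders $1$, $n-1$ and $1$.

This property fixes the form up to homotopy over braids of thin points. The reason is that $H_1(Br_m)$ is generated by a half-twist and $H^1(Y_\tau)=0$. The latter holds because the components of the divisor have effective classes summing to $(1,\dots,1)$, which are therefore linearly independent.

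The background class in [M] is zero for even $n$. For odd $n$ it is $w_2$ of the tensor product of the thin eigenlines. The residue $k_iw_i$ shows that the $i$th eigenline is dual to the line spanned by $w_i$. So in both cases the class is the restriction of $st=w_2\big((P^*)^m\big)\in H^2(M;\mathbb Z/2)$.

## 3. Parallel transport and Floer cohomology

All Lagrangians below are closed, connected and simply connected, with $w_2$ equal to the restriction of $st$. In $Y_\tau$ they are exact and gradable, and their relative spin structures are unique.

### 3.1. Parallel transport

**Lemma 3.1.** *Given a path $\gamma$ of configurations and a Lagrangian $K\subset Y_{\gamma(0)}$, there is a smooth family of Lagrangians $K_t\subset Y_{\gamma(t)}$ starting at $K$. Up to Lagrangian isotopy, its end $h_\gamma K$ depends only on $K$ and the homotopy class of $\gamma$.*

**Proof.** Write $\psi_t=\psi_{\gamma(t)}$. By Lemma 2.2 we can choose $\ell$ larger than $\max_K\psi_0$ and than all critical values of the $\psi_t$. For large $\sigma$ we have $\partial_t\psi_t<\sigma|\nabla\psi_t|^2$ on $\{\psi_t=\ell\}$. The flow of $-\sigma\nabla\psi_t$ then keeps $K$ inside $\{\psi_t\le\ell\}$. It rescales $\omega$, so it produces a family of Lagrangians.

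Given any other family $K_t$, enlarge $\ell$ and $\sigma$ and apply the flow from time $t$ to time $1$ to $K_t$. This is an isotopy between the two ends. The construction works with parameters, which gives homotopy invariance. ∎

Floer cohomology is constant in smooth families of pairs of Lagrangians, even when $\tau$ varies [SS, §4(D)]. Locally in the parameter, it can be computed in a smoothly varying regular sublevel set of $\psi_\tau$.

A grading of $K$ is a real function $\theta_K$ such that $\Theta|_K$ takes values in $e^{\pi i\theta_K}\mathbb R$. Gradings are carried along families by continuity. The degree of a transverse point $y\in K_0\cap K_1$ is
$$\deg y=\theta_{K_1}(y)-\theta_{K_0}(y)+\angle(T_yK_0,T_yK_1).\tag{5}$$
Here $\angle=\sum\alpha_k$, where $T_yK_1=\bigoplus e^{-\pi i\alpha_k}\mathbb Re_k$ for an orthonormal basis $(e_k)$ of $T_yK_0$, and $0<\alpha_k<1$; see [Se].

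### 3.2. Strips of small area

Call a transverse pair $K_0,K_1\subset M$ *narrow* if there is a function $a$ on $K_0\cap K_1$, of oscillation less than $1/4$, such that every strip from $y$ to $y'$ has area in $a(y)-a(y')+\mathbb Z$. Call a strip *small* if its area has absolute value less than $1/4$. Its area is then exactly $a(y)-a(y')$.

Spheres, and discs with boundary on $K_i$, have integer area. So small holomorphic strips cannot bubble, and they break only into small strips. Counting the rigid ones defines a group $HF_{\rm sm}(K_0,K_1)$, which is independent of the almost complex structure by continuation. It is relatively graded, because by monotonicity the endpoints and the area of a strip determine its index.

**Lemma 3.2.** *Let $K_0,K_1\subset Y_\tau$ be transverse, and suppose that each $\eta|_{K_i}$ has a primitive of oscillation less than $1/8$. Then the pair is narrow, and its Floer cohomology in $Y_\tau$ is $HF_{\rm sm}(K_0,K_1)$.*

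**Proof.** Let $a$ be the action, that is, the difference of the two primitives. By Stokes' theorem the area of a strip is $a(y)-a(y')$ plus its intersection number with $\{s_\tau=0\}$. Use almost complex structures that are standard near this divisor. By positivity of intersections, a holomorphic strip is then small exactly when it lies in $Y_\tau$. ∎

### 3.3. Unfolding

In $M=\bar M\times(P^*\times P)$, consider the permuted antidiagonal
$$\Delta^\times=\{w_0=v_1^*,\ \ w_1=v_0^*,\ \ w_j=v_j^*\text{ for }j\ge2\}.$$
For $K\subset\bar M$, the points of $\Delta^\times\cap(K\times\Delta_P)$ are the points $y^+=(y,w_1,v_1)$ with $y\in\bar\Delta\cap K$.

**Proposition 3.3.** *If $(\bar\Delta,K)$ is narrow, then so is $(\Delta^\times,K\times\Delta_P)$, and*
$$HF_{\rm sm}(\Delta^\times,K\times\Delta_P)\cong HF_{\rm sm}(\bar\Delta,K).$$
*The isomorphism preserves degrees when each $y^+$ is given the degree of $y$.*

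**Proof.** Let $(\bar u,w_0,v_0)$ be a strip on $\mathbb R\times[0,1]\ni(r,t)$, with boundary on $\Delta^\times$ at $t=0$ and on $K\times\Delta_P$ at $t=1$. Extend the component $(w_1,v_1)$ of $\bar u$ to $-1\le t\le0$ by
$$(w_1,v_1)(r,t)=\big(v_0(r,-t)^*,\,w_0(r,-t)^*\big).$$
The boundary condition at $t=0$ says that this extension is continuous. The condition $w_0=v_0^*$ at $t=1$ says that it lies on $\Delta_P$ at $t=-1$. So we obtain a strip for $(\bar\Delta,K)$ whose first factor has width $2$. The area is unchanged, which proves narrowness.

Use the almost complex structure $\bar J_t\oplus J$, where $J$ is standard and $\bar J_t$ is standard for $t\le1/2$. By Schwarz reflection, unfolding identifies the holomorphic strips and their linearized operators. Reparametrize $[-1,1/2]$ by $[0,1/2]$ in the first factor. The unfolded equation becomes Floer's equation for $(\bar\Delta,K)$, except that in the first factor, for $t\le1/2$, it reads
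$$\partial_ru+\rho(t)^{-1}J\,\partial_tu=0.\tag{6}$$
Here $\rho>0$ equals $1$ outside a compact subinterval of $(0,1/2)$, and $\int_0^1\rho=2$.

Now let $\rho=\rho(r,t)$ interpolate between this function and the constant $1$. Equation (6) is the Cauchy–Riemann equation for another conformal structure on the domain. Where $\rho\ne1$, the system splits into separate holomorphic curve equations for the factors. So the local analysis is the usual one, energy equals area, and small solutions do not bubble.

Transversality is achieved by varying $\bar J$ on $t>1/2$, as in [FHS]. Indeed, by unique continuation in each factor, a nonconstant solution is nonconstant there, and an element of the cokernel that vanishes there vanishes everywhere. Constant solutions have index zero and are regular, by the energy identity. Counting small solutions of index zero therefore gives a chain map between the two complexes. It is triangular with respect to $a$, and the constant solutions give diagonal entries $\pm1$. So it is an isomorphism.

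It remains to compare signs. Unfolding and deforming $\rho$ identify the determinant lines. We thus have two coherent orientations for $(\bar\Delta,K)$: the usual one, and one coming from $M$. They differ by a character of the fundamental group of the space of paths from $\bar\Delta$ to $K$. Both Lagrangians are simply connected, so this group is generated by attaching spheres $S\subset\bar M$ to a path, say at $t=3/4$.

By the construction of orientations from a relative spin structure [FOOO, Chapter 8], attaching $S$ with its complex orientation contributes the sign $(-1)^{st(S)}$. This sign is the same in $M$ and in $\bar M$. Hence the character is trivial, and the two orientations agree after changing the signs of some generators. ∎

The following computation will fix the absolute degree.

**Lemma 3.4.** *For every Lagrangian subspace $\Lambda\subset T_y\bar M$ transverse to $T_y\bar\Delta$,*
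$$\angle(T_{y^+}\Delta^\times,\Lambda\oplus T\Delta_P)=\angle(T_y\bar\Delta,\Lambda)+n-1.$$

**Proof.** The difference of the two angle sums is continuous in $\Lambda$. It is constant modulo $1$, since each sum is determined modulo $1$ by the phases of a volume form. The set of allowed $\Lambda$ is connected, so we may take $\Lambda=iT_y\bar\Delta$. In linear coordinates, all four subspaces are then given by equations of the form $w_k=\pm\bar v_l$. Complex conjugation preserves them and replaces each angle $\alpha$ by $1-\alpha$. So each angle sum is half the complex dimension, and the two dimensions differ by $2(n-1)$. ∎

## 4. The Lagrangians

We now compare $L$ with $\Delta$.

### 4.1. Changing the Kähler form

Call a strictly plurisubharmonic function on $Y_\tau$ *admissible* if it equals $\nu\psi_\tau+\nu'$ outside a compact set, for constants $\nu>0$ and $\nu'$. These functions form a convex set.

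Let $\phi$ be strictly plurisubharmonic near $\{\psi_\tau\le\ell+1\}$, and let $K\subset\{\psi_\tau<\ell\}$ be Lagrangian for $-dd^c\phi$. For large $\nu$, take the regularized maximum of $\phi$ and $\nu(\psi_\tau-\ell-\frac12)$, and extend it by the latter function. The result is admissible and equals $\phi$ on $\{\psi_\tau\le\ell\}$. Apply Moser's argument to the segment joining it to $\nu(\psi_\tau-\ell-\frac12)$. This gives a compactly supported isotopy taking $K$ to an $\omega$-Lagrangian $K^\sharp$.

By convexity, any admissible function equal to $\phi$ near $K$ gives the same $K^\sharp$ up to Lagrangian isotopy. In particular $K^\sharp$ is isotopic to $K$ if $\phi=\psi_\tau$. A smooth family of triples $(\tau,\phi,K)$, which we call a *deformation*, gives a smooth family of Lagrangians $K^\sharp$.

Take $\phi$ to be the potential of [M]. Rescaled parallel transport from $L$ to $L'$ is a deformation along $\beta$, so $(L')^\sharp=h_\beta L^\sharp$ up to isotopy. By the maximum principle, modifying $\phi$ outside a large sublevel set does not affect holomorphic strips. Deformation invariance now gives
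$$HF^*(L,L')\cong HF^*(L^\sharp,h_\beta L^\sharp).\tag{7}$$

### 4.2. Vanishing projective spaces

The inductive step in the definition of $L$ is as follows [M, §7.2]. An arc of the matching, with ends $\lambda_0$ and $\mu_0$, is shrunk to its midpoint $x_0$, so that $\zeta=\mu_0-\lambda_0$ tends to $0$ along a ray. The limiting fibre contains
$$X=\{A=(x-x_0)\bar A\}\cong Y_{\bar\tau}.$$
The remaining arcs give, after a deformation, a Lagrangian $K\subset X$. One defines $L_\zeta$ as the set of points over $\zeta$ that parallel transport takes into $K$ as $\zeta\to0$, and then transports $L_\zeta$ back to the original configuration. That $L_\zeta$ is a Lagrangian submanifold diffeomorphic to $K\times P$ is presupposed by the statement of Theorem 1.1. We assume nothing else about it.

Write $K_1\prec K_0$ if $K_1$ is Lagrangian isotopic to a submanifold of a Weinstein neighbourhood of $K_0$. By scaling the cotangent fibres, the neighbourhood can be taken as small as we like. The flow in Lemma 3.1 preserves this relation.

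**Lemma 4.1.** *If $K^\sharp\prec K_0$ in $Y_{\bar\tau}$, then $L_\zeta^\sharp\prec K_0\times\Delta_P$ for small $\zeta$.*

**Proof.** *The chart.* Let $Z_\zeta$ be the set of matrices of rank at most one and trace $\zeta$. Multiplication of monic polynomials,
$$(\bar A,R)\mapsto(x-\mu_0+R)\bar A,$$
is a local isomorphism along $R=0$, because $\bar A(\mu_0)$ is invertible. Each factor is invertible near the roots of the determinant of the other. So near any compact subset of $X$, this map identifies the fibre over $\zeta$ with $X\times Z_\zeta$.

Pull back the potential of [M] and add $|\operatorname{tr}R|^2$, which affects neither the forms on the fibres nor parallel transport. We obtain a strictly plurisubharmonic function $\phi_0$ near $X\times0$ in $X\times\mathfrak{gl}_n$.

At $R=vw\neq0$ with $|v|=1$, the vector $vv^*$ is tangent to the rank one matrices and has norm one and trace one. The horizontal lift is the shortest lift, so parallel transport has bounded speed. Thus $L_\zeta$ lies within $O(|\zeta|)$ of $K\times0$.

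*Passing to a product form.* Put $\phi_1=\phi_0|_X+|R|^2$. The two Kähler forms agree on $X\times0$, so their difference has a primitive of size $O(|R|)$. The resulting Moser vector field on the complex submanifold $X\times Z_\zeta$ is also $O(|R|)$, uniformly in $\zeta$. By Gronwall's inequality it deforms $L_\zeta$ to a Lagrangian for $\phi_1$ that is still within $O(|\zeta|)$ of $K\times0$.

*Moving the factors separately.* Write $R=\zeta\Pi$ with $\Pi=v_0w_0/(w_0v_0)$. This identifies $Z_\zeta$ with $Z_1=\{w_0v_0\ne0\}\subset P^*\times P$. The potential is now $\phi_0|_X+|\zeta|^2|\Pi|^2$. Our Lagrangian lies in the product of a small neighbourhood of $K$ and a compact subset of $Z_1$ independent of $\zeta$.

Apply the construction of Section 4.1 in each factor. In the first factor, follow it by a Hamiltonian isotopy moving $K^\sharp$ close to $K_0$. The potential becomes
$$\nu_1\psi_{\bar\tau}+\nu_2|\zeta|^2\psi_P,\qquad \psi_P=-\tfrac1{2\pi}\log|w_0v_0|.$$
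The only critical set of $\psi_P$ is its minimum $\Delta_P$. Flow along $-\nabla\psi_P$ while raising the coefficient of $\psi_P$ to $\nu_1$, at the rate that keeps our submanifold Lagrangian. The time this takes tends to infinity as $\zeta\to0$. We end with a Lagrangian for $\psi_{\bar\tau}+\psi_P$ in an arbitrarily small neighbourhood of $K_0\times\Delta_P$.

*Returning to $M$.* In the chart we have $F=E\bar F$ with $E=1+\zeta\Pi/(x-\mu_0)$. The coordinates of $F$ in $M$ are $(w_0,v_0)$, together with those of $\bar F$ multiplied by $E(\lambda_i)^{-1}$ or $E(\mu_j)$. So as $\zeta\to0$ the chart converges to the inclusion $X\times Z_1\subset M$. By (3), $\psi_\tau$ converges to $\psi_{\bar\tau}+\psi_P$. Both limits hold in $C^\infty$ on compact sets.

In particular, for fixed $\ell$ and small $\zeta$ the chart covers $\{\psi_\tau\le\ell+1\}$, so the steps above are deformations in the sense of Section 4.1. A last, $C^\infty$-small, Moser deformation replaces the potential by $\psi_\tau$. ∎

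**Proposition 4.2.** *We have $L^\sharp\prec\Delta$.*

**Proof.** Draw the nested matching symmetrically about the imaginary axis. The arcs can then be shrunk through symmetric configurations, along which $\Delta$ is a constant family by Lemma 2.3. Apply Lemma 4.1 with $K_0=\bar\Delta$ and induct, starting from the point $m=0$. Any other drawing is isotopic to this one, and the Lagrangians $K_0\times\Delta_P$ can be carried along the isotopy. ∎

### 4.3. Comparison of the Floer groups

We use the following result, which extends work of Fukaya, Seidel and Smith [FSS] to integer coefficients.

**Theorem 4.3** (Abouzaid [A]; see also [AK]). *Let $N$ be a closed simply connected manifold, and let $Q\subset T^*N$ be a closed, connected, simply connected Lagrangian. Then $Q$ is isomorphic to a shift of the zero section in the graded Fukaya category over $\mathbb Z$ with background class $w_2(N)$.*

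**Corollary 4.4.** *As graded groups, $HF^*(L,L')\cong HF^*(\Delta,h_\beta\Delta)$.*

**Proof.** Holomorphic polygons with boundary on exact Lagrangians in a Liouville subdomain stay in that subdomain [AS, Lemma 7.2]. So Proposition 4.2 and Theorem 4.3 give $L^\sharp\cong\Delta[k]$ in $Y_\tau$, for some $k$. Transporting the whole Weinstein neighbourhood gives $h_\beta L^\sharp\cong h_\beta\Delta[k]$, with the same $k$. The shifts cancel in (7). ∎

**Remark 4.5.** In [M, §4], vanishing spaces are deformed freely with the Kähler form on the local model. If one adopts that convention, one may use the product potential $\phi_1$, for which $L_\zeta=K\times\zeta\Delta_P$. The last two steps of Lemma 4.1 then give an isotopy from $L^\sharp$ to $\Delta$, and Theorem 4.3 is not needed. We invoke it to avoid assuming that vanishing spaces in a singular total space depend smoothly on the metric.

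## 5. Invariance under Markov moves

Represent $b$ by a loop $\beta$ of thin points in the left half-plane. Keep the thick points fixed at the mirror image of the base point, and put
$$H^*(b)=HF^*(\Delta,h_\beta\Delta).$$
By Corollary 4.4 and Markov's theorem, it is enough to study $H^*(b)$ under conjugation and stabilization.

### 5.1. Markov I

Conjugate braids are freely homotopic loops. During a free homotopy, move the thick points so that they remain the mirror image of the base point. By Lemma 2.3, $\Delta$ stays in the complement of the divisor. It pairs each thin point with its mirror image, so it does not depend on the labelling. Thus $(\Delta,h_\beta\Delta)$ moves in a family of graded pairs, and $H^*(b)$ depends only on the conjugacy class of $b$.

### 5.2. Markov II

Given $\bar b\in Br_m$, let $b_+$ and $b_-$ be obtained by adding a strand and following $\bar b$ by a counterclockwise or clockwise half-twist, respectively.

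**Proposition 5.1.** *We have $H^*(b_+)\cong H^*(\bar b)\cong H^{*+2(n-1)}(b_-)$.*

**Proof.** *The configurations.* By Section 5.1 we may use any symmetric base point. Take
$$\lambda_1=-2,\quad\lambda_0=-1,\quad\mu_0=1,\quad\mu_1=2,$$
and $\lambda_j=j\sqrt{-1}-\delta$, $\mu_j=j\sqrt{-1}+\delta$ for $2\le j\le m$. Represent $\bar b$ by a loop $\bar\beta$ avoiding the segment $[-1,0]$. The half-twist exchanges $\lambda_0$ and $\lambda_1$. It is homotopic to the following path $\gamma_1$ followed by $\gamma_2$, where we use the upper half-plane for $b_+$ and the lower for $b_-$.

- Along $\gamma_1$, the point $\lambda_0$ moves on the real axis to $1-\epsilon$, and then on a semicircle to $1+\epsilon$.
- Along $\gamma_2$, it continues on the real axis to $3/2$, and then moves to $-3$ through $0<\pm\operatorname{Im}\lambda_0<1$. Finally $(\lambda_0,\lambda_1)$ slides from $(-3,-2)$ to $(-2,-1)$.

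We first choose $\delta$ small, and then $\epsilon$ small depending on $\delta$ and $\bar b$. Bounds written $O(\delta)$ are independent of $\epsilon$, and $\approx$ denotes equality up to an error that these choices make as small as we wish. Grade $\Delta$ and $\bar\Delta$ by the constant $0$. By deformation invariance,
$$H^*(b_\pm)=HF^*(L_0,L_1),\qquad L_0=h_{\gamma_2}^{-1}\Delta,\quad L_1=h_{\gamma_1}h_{\bar\beta}\Delta.\tag{8}$$

Introduce the cross-ratio
$$q=\frac{(\mu_0-\lambda_0)(\mu_1-\lambda_1)}{(\mu_1-\lambda_0)(\mu_0-\lambda_1)},$$
and write $\bar s_\delta=s_{\bar\tau}$. Expanding (1) along row $0$ gives $s=(w_0v_0)\bar s_\delta-q\,s'_\delta$. Both $\bar s_\delta$ and $s'_\delta$ are smooth in the parameters, including at $\delta=0$ and at $\lambda_0=\mu_0$, and
$$\bar s_0=\prod_{j\ge1}w_jv_j,\qquad s'_0=(w_0v_1)(w_1v_0)\prod_{j\ge2}w_jv_j.\tag{9}$$
Similarly $c(\tau)=1-q+O(\delta)$. Put $z=v_1^*v_0$.

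*The Lagrangian $L_1$.* On $\Delta$ we have $s=1-q|z|^2+O(\delta)$. On the straight part of $\gamma_1$ we have $0<q\le8/9$. So $\Delta$ is a constant family there, with grading $\approx0$. That part of $\gamma_1$ commutes with $\bar\beta$, so we may perform $\bar\beta$ while $\lambda_0=1-\epsilon$.

Let $K_t$ be a family over $\bar\beta$ from $\bar\Delta$ to $K=h_{\bar\beta}\bar\Delta$. The backward Liouville flow scales the primitive of $\bar\eta|_K$. So we may assume that this primitive has oscillation less than $1/16$, and also that $K$ is transverse to $\bar\Delta$. For small $\epsilon$, (3) shows that all the $K_t\times\Delta_P$ avoid the divisor whenever $|\lambda_0-1|=\epsilon$. Hence we may take
$$L_1=K\times\Delta_P .$$
By (3) again, the primitive of $\eta|_{L_1}$ has oscillation less than $1/8$.

Near these Lagrangians, $\Theta$ is asymptotic to $(\mu_0-\lambda_0)^{n-1}\bar\Theta$ times a form that is real on $\Delta_P$. The semicircle turns $\mu_0-\lambda_0$ through $\mp\pi$, so
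$$\theta_{L_1}\approx\theta_K\mp(n-1).\tag{10}$$

*The Lagrangian $L_0$.* At the end of $\gamma_2$ the labels of $\lambda_0$ and $\lambda_1$ have been exchanged, so the standard Lagrangian there is $\Delta^\times$. On it $s=|z|^2-q+O(\delta)$, and $q\notin[0,1]$ along $\gamma_2$. Thus $\Delta^\times$, and every Lagrangian close to it, avoids the divisor except possibly on the initial segment $1+\epsilon\le\lambda_0\le3/2$. On that segment $q$ is negative but may be smaller than the error term. We correct for this as follows.

The projection of $\Delta^\times$ to $\bar M$ is the compact manifold $N=\{w_j=v_j^*,\ j\ge2\}$, on which $\bar s_0=w_1v_1$ vanishes transversely. Near $N\cap\{\bar s_0=0\}$, the hypersurfaces $\{\bar s_\delta=0\}$ form a smooth family of symplectic submanifolds. For each $\delta$, choose a Hamiltonian that vanishes on the hypersurface and whose vector field along it is the normal velocity of the family. Cut it off away from $\bar\Delta$.

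The resulting flow $\varphi_\delta$ is the identity near $\bar\Delta$, and maps $N\cap\{\bar s_0=0\}$ into $\{\bar s_\delta=0\}$. Lift it horizontally to unit vectors. On $N$, the function $\bar s_\delta\circ\varphi_\delta-\bar s_0$ vanishes when $\delta=0$ and when $\bar s_0=0$, so it is $O(\delta|\bar s_0|)$. Therefore, on $(\varphi_\delta\times1)\Delta^\times$ and along the initial segment, (9) gives
$$s=|z|^2\big(1+O(\delta)\big)+|q|\big(1+O(\delta)\big).\tag{11}$$
This is nonzero for every $\epsilon>0$. At the end of $\gamma_2$ we can undo $\varphi_\delta$ by a small isotopy. Hence we may take
$$L_0=(\varphi_\delta\times1)\Delta^\times.$$
By (11), $\arg s=O(\delta)$ on $L_0$. The connection form is also $O(\delta)$ on our representatives, so $\eta|_{L_0}$ has a primitive of oscillation $O(\delta)$.

For the grading, consider a point $y^+$ with $y\in\bar\Delta$. There $|z|=1$, so both $s$ and $c(\tau)$ are $1-q+O(\delta)$. By (4), the phase of $\Theta$ at $y^+$ varies along $\gamma_2$ like that of $\big((\mu_0-\lambda_0)/(1-q)\big)^{n-1}$. The numerator and the denominator both turn through $\pm\pi$. So
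$$\theta_{L_0}(y^+)\approx0.\tag{12}$$

*Conclusion.* Lemma 3.2 applies to $(L_0,L_1)$ and to $(\bar\Delta,K)$. Since $\varphi_\delta$ preserves $\omega$ and fixes $\bar\Delta$, Proposition 3.3 gives
$$HF(L_0,L_1)\cong HF_{\rm sm}(\Delta^\times,\varphi_\delta^{-1}K\times\Delta_P)\cong HF_{\rm sm}(\bar\Delta,\varphi_\delta^{-1}K)\cong HF(\bar\Delta,K).$$
The left side is $H(b_\pm)$ by (8), and the right side is $H(\bar b)$. Finally, (5), (10), (12) and Lemma 3.4 give
$$\deg y^+\approx\deg y\mp(n-1)+(n-1).$$
Both sides are integers, so they are equal. ∎

**Proof of Theorem 1.1.** By Corollary 4.4, the group in the theorem is $H^{*+(n-1)(m+\operatorname{wr}(b))}(b)$, whatever auxiliary choices were made. It is invariant under conjugation by Section 5.1. Passing from $\bar b$ to $b_+$ leaves $m+\operatorname{wr}$ unchanged, while passing to $b_-$ raises it by $2$. So Proposition 5.1 gives invariance under both stabilizations, and Markov's theorem completes the proof. ∎
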